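# A short proof of Simanek's differential equation for paraorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simanek proved that the paraorthogonal polynomials of a differentiable weight on the unit circle satisfy an explicit second-order differential equation. We derive this equation from the orthogonality relations in about a page, with every calculation shown. One polynomial identity shows that Simanek's integrals form the matrix of a $2\times2$ first-order system. By the Cayley–Hamilton theorem, his equation is then the cofactor expansion of a singular $3\times3$ matrix. The same proof applies to every probability measure on the circle with infinite support.

## 1. The theorem and earlier work

Let $\mu$ be a probability measure with infinite support on the unit circle, and fix $n\ge1$. Let $\varphi(z)=\kappa z^{n-1}+\cdots$, with $\kappa>0$, be the orthonormal polynomial of degree $n-1$. Put $\varphi^*(z)=z^{n-1}\overline{\varphi(1/\bar z)}$ and
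$$
\Phi_n(z;\beta)=\kappa^{-1}\bigl(z\varphi(z)-\bar\beta\varphi^*(z)\bigr),\qquad \beta\in\mathbb C .
$$
For $|\beta|=1$ this is a paraorthogonal polynomial. The Verblunsky coefficient $\alpha=\alpha_{n-1}$ is the value of $\beta$ for which it is the monic orthogonal polynomial of degree $n$. We write $\zeta=e^{i\theta}$ and $W[f,g]=fg'-gf'$.

**Theorem A** (Simanek [8, Theorem 1.2]). *Let $d\mu=w(\theta)\,d\theta/2\pi$, where $w$ is continuous on the circle and differentiable on $(0,2\pi)$. Define*
$$
\begin{gathered}
G(z)=i\int_0^{2\pi}\frac{|\varphi^*(\zeta)|^2\,w'(\theta)}{z-\zeta}\frac{d\theta}{2\pi},\qquad
D(z)=-iz\int_0^{2\pi}\frac{\varphi^*(\zeta)^2\,w'(\theta)}{(z-\zeta)\zeta^{n}}\frac{d\theta}{2\pi},\\
J(z)=i\int_0^{2\pi}\frac{\varphi(\zeta)^2\,w'(\theta)}{(z-\zeta)\zeta^{n-2}}\frac{d\theta}{2\pi},
\end{gathered}\tag{1}
$$
*and*
$$
h(z;x;\beta)=\bar x\bigl(n(1-\bar\beta\alpha)+zG+\bar\beta D\bigr)-z(J-\bar\beta G).
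$$
*For $\beta\in\mathbb C$, write $h=h(z;\beta;\beta)$ and $h_-=h(z;-\beta;\beta)$. Then $y=\Phi_n(z;\beta)$ satisfies*
$$
y''+\Bigl[\frac{1-n}{z}-\frac{h'}{h}\Bigr]y'
+\Bigl[\frac{W[h,h_-]}{2\bar\beta zh}-\frac{(n+zG)G+J(D-n\alpha)}{z}\Bigr]y=0 \tag{2}
$$
*on any domain containing $0$ or $\infty$ on which the coefficients are meromorphic.*

The only proof of Theorem A that I know is the original one. It has five stages.

1. Expand $y'$ in the orthonormal basis and integrate by parts, following Ismail and Witte [5].
2. Resum the expansion with a Christoffel–Darboux formula quoted from Wong [9].
3. Introduce a second parameter $\tau$ and obtain a system for $\Phi_n(z;\beta)$ and $\Phi_n(z;\tau)$.
4. Solve for $\Phi_n(z;\tau)$, differentiate the resulting quotient, and substitute.
5. Remove $\tau$ by a contour integration and simplify.

The last stage is described in [8] as a "lengthy calculation", and its details are omitted.

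Related equations have been obtained by other methods. Forrester and Witte [4] derive $2\times2$ differential systems for analytic weights, building on [5]. Particular semiclassical weights are treated by structure relations in [2] and by Riemann–Hilbert problems in [3]. Martínez-Finkelshtein, Orive and Sánchez-Lara [7] use Wronskians with functions of the second kind when the weight has a rational logarithmic derivative. These results assume more about the weight than Theorem A does, and they express the coefficients differently.

## 2. What is new

The proof below replaces the expansion and resummation in stages 1–2 by one polynomial identity. It replaces stages 3–5 by one determinant. It uses no orthogonal expansion, summation formula, second parameter, contour integral or function of the second kind.

The proof also needs no regularity of $\mu$. Put
$$
u(z)=z\varphi(z),\qquad v(z)=\varphi^*(z).
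$$
For a polynomial $F$ and $|z|\neq1$, let
$$
L[F](z)=\int \zeta\,\frac{\partial}{\partial\zeta}\Bigl(\frac{\zeta^{-n}F(\zeta)}{z-\zeta}\Bigr)\,d\mu(\zeta).
$$
This function is holomorphic off the circle. Define
$$
G=L[uv],\qquad D=-zL[v^2],\qquad J=L[u^2], \tag{3}
$$
and define $h$ and $h_-$ from these as before. Finally, set $b=\bar\beta$ and
$$
A=\frac{n(1-b\alpha)+zG+bD}{z},\qquad B=bG-J,\qquad
\Delta=-\frac{(n+zG)G+J(D-n\alpha)}{z}.
$$
Thus $h(z;x;\beta)=z(\bar xA+B)$.

**Theorem B.** *Let $\mu$ be any probability measure with infinite support on the unit circle, and let $\beta\in\mathbb C$. Then $y=\Phi_n(z;\beta)$ satisfies*
$$
h\Bigl(y''+\frac{1-n}{z}\,y'+\Delta y\Bigr)-h'y'+zW[A,B]\,y=0,\qquad |z|\ne0,1. \tag{4}
$$

**Theorem B implies Theorem A.** For $w$ as in Theorem A and $F$ holomorphic near the circle, integration by parts gives
$$
i\int_0^{2\pi}F(\zeta)\,w'(\theta)\,\frac{d\theta}{2\pi}=\int\zeta F'(\zeta)\,d\mu .
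$$
Since $|\varphi^*|^2=\zeta^{-n}uv$ on the circle, definitions (1) and (3) agree. By bilinearity,
$$
W[h,h_-]=z^2\,W[bA+B,\,-bA+B]=2bz^2\,W[A,B]. \tag{5}
$$
So (4) divided by $h$ is (2). By the identity theorem, (2) persists under meromorphic continuation of its coefficients. ∎

*Conventions implicit in Theorem A.* Equation (2) presupposes $h\not\equiv0$. At $\beta=0$, the factor $\bar\beta$ in its denominator is cancelled using (5). Equation (4) needs neither proviso. If $w'$ is not Lebesgue integrable, read (1) as Henstock–Kurzweil integrals. The integration by parts remains valid, because $\int_a^c g'=g(c)-g(a)$ in that sense whenever $g$ is continuous on $[a,c]$ and differentiable on $(a,c)$ [1, §4].

## 3. Proof of Theorem B

### Step 1. Orthogonality

Write $\langle F\rangle=\int F(\zeta)\,\zeta^{1-n}\,d\mu$. On the circle $u=\zeta\varphi$ and $v=\zeta^{n-1}\bar\varphi$. So the orthogonality of $\varphi$ to polynomials of lower degree says that
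$$
\langle ur\rangle=\langle vr\rangle=0\qquad\text{for every polynomial } r \text{ with }\deg r\le n-2. \tag{6}
$$
(For $n=1$ this means $r=0$.) We also have
$$
\kappa\langle\zeta^{n-1}v\rangle=1,\qquad \kappa\langle u/\zeta\rangle=1,\qquad \kappa\langle v/\zeta\rangle=\alpha. \tag{7}
$$
The first two equalities restate $\int|\varphi|^2d\mu=1$. For the third, $u-\bar\alpha v$ is orthogonal to constants, so $\kappa\int u\,d\mu=\bar\alpha\kappa\int v\,d\mu=\bar\alpha$. Now conjugate and use $\langle v/\zeta\rangle=\int\bar u\,d\mu$.

### Step 2. A first-order system

Fix $z$ with $|z|\neq0,1$. For polynomials $p,q$, consider the polynomial in $\zeta$ given by
$$
[p,q](\zeta)=\frac{p(z)q(\zeta)-q(z)p(\zeta)}{z-\zeta}.
$$
Let $K=[u,v]$, and let $f$ be $u$ or $v$. As polynomials in $\zeta$,
$$
f'K=v\,[u,f']-u\,[v,f'], \tag{8}
$$
because the two terms containing $f'(z)u(\zeta)v(\zeta)$ on the right cancel. The definition of $L$, the product rule and (8) give
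$$
\begin{aligned}
u(z)L[fv]-v(z)L[fu]&=\int\zeta\,(\zeta^{-n}fK)'\,d\mu\\
&=\bigl\langle v\,[u,f']\bigr\rangle-\bigl\langle u\,[v,f']\bigr\rangle+\bigl\langle f\,(K'-nK/\zeta)\bigr\rangle .
\end{aligned}
$$
In each of the three terms, (6) lets us reduce the second factor modulo polynomials of degree at most $n-2$. We have $u=\kappa\zeta^n+\cdots$, while $v$, $f'$ and $K$ have degree at most $n-1$. Hence
$$
[u,f']\equiv\kappa f'(z)\,\zeta^{n-1},\qquad [v,f']\equiv0,\qquad K'-nK/\zeta\equiv-nK(0)/\zeta .
$$
Also $K(0)=\kappa u(z)/z$, since $u(0)=0$ and $v(0)=\kappa$. With the first equality in (7), we get
$$
u(z)L[fv]-v(z)L[fu]=f'(z)-\frac nz\,\kappa\langle f/\zeta\rangle\,u(z).
$$
By (3) and (7), the cases $f=u$ and $f=v$ are the two rows of
$$
Y'=MY,\qquad Y=\begin{pmatrix}u\\ v\end{pmatrix},\qquad
M=\begin{pmatrix} n/z+G&-J\\ (n\alpha-D)/z&-G\end{pmatrix}. \tag{9}
$$

### Step 3. A determinant

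Let $\ell$ be the row vector $(1,-b)$. Equation (4) is linear in $y$, so we may take $y=\kappa\Phi_n(z;\beta)=\ell Y$. From (9) we read off
$$
\operatorname{tr}M=\frac nz,\qquad \det M=\Delta,\qquad \ell M=(A,B).
$$
Differentiating (9) gives $Y''=M'Y+M^2Y$, and the Cayley–Hamilton theorem gives $M^2=\frac nzM-\Delta I$. Thus $Y''-\frac nzY'+\Delta Y=M'Y$. Applying $\ell$ to $Y$, to $Y'=MY$ and to this identity, we find
$$
\det\begin{pmatrix}
y&1&-b\\
y'&A&B\\
y''-\frac nz\,y'+\Delta y&A'&B'
\end{pmatrix}=0,
$$
because the first column is $u$ times the second plus $v$ times the third. Expand along the first column, using $bA+B=h/z$:
$$
W[A,B]\,y-\Bigl(\frac hz\Bigr)'y'+\frac hz\Bigl(y''-\frac nz\,y'+\Delta y\Bigr)=0 .
$$
Since $z(h/z)'=h'-h/z$, multiplying by $z$ gives (4). ∎

Every term of (2) is now explained: it comes from the trace of $M$, the determinant of $M$, or one of the three cofactors.

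**Credit for the ingredients.** Integration by parts is the starting point of [5] and [8] too. System (9) is equivalent to the first-order relation that [8] reaches after stage 2. The polynomial $[p,q]$ is the classical Bezoutian; see [6] for its relation to orthogonal polynomials and reproducing kernels. In fact $\zeta^{1-n}K$ is the Christoffel–Darboux kernel, but (8) makes it unnecessary to know this. Step 3 is a form of the classical cyclic-vector reduction of a system to a scalar equation. The point here is that it produces Simanek's coefficients exactly as he wrote them.

## 4. Complements

Nothing in this section is needed for Theorems A and B. We recover two further theorems of [8], and we check that (2) never degenerates for paraorthogonal polynomials.

### The system for two parameters

Let $\tau\ne\beta$. Comparing components shows that
$$
(\bar\beta-\bar\tau)\,(A,B)=(\bar\beta A+B)\,(1,-\bar\tau)-(\bar\tau A+B)\,(1,-\bar\beta).
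$$
Apply both sides to $zY/\kappa$ to obtain
$$
z(\bar\beta-\bar\tau)\,\Phi_n'(z;\beta)=h(z;\beta;\beta)\,\Phi_n(z;\tau)-h(z;\tau;\beta)\,\Phi_n(z;\beta).
$$
This equation, together with the one obtained by exchanging $\beta$ and $\tau$, is [8, Theorem 1.3]. It now holds for every $\mu$ with infinite support.

### Electrostatics

Theorem 2.1 of [8] states that unit charges at any $n\geq2$ distinct points $x_1,\dots,x_n$ of the circle can be held in equilibrium by finitely many real point charges placed elsewhere.

This has a direct proof. Let $P=\prod_j(z-x_j)$, and let $a_1,\dots,a_{n-1}$ be the zeros of $P'$, with multiplicity. No $a_i$ equals any $x_j$, because the zeros of $P$ are simple. Moreover
$$
\sum_{k\ne j}\frac1{x_j-x_k}=\frac{P''(x_j)}{2P'(x_j)}=\sum_{i=1}^{n-1}\frac{1/2}{x_j-a_i}.
$$
So charges $-1/2$ at the points $a_i$ give equilibrium.

The particular field constructed in [8] comes from (4). Suppose that $G,D,J$ continue analytically to a simple zero $x\ne0$ of $y=u-bv$. Since $y'=Au+Bv=Ay+(h/z)v$, we have $h(x)v(x)=xy'(x)\neq0$. Evaluating (4) at $x$ gives
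$$
\frac{y''(x)}{2y'(x)}+\frac{1-n}{2x}-\frac{h'(x)}{2h(x)}=0.
$$
When $h$ is rational, this is the equilibrium condition at $x$ for a charge $(1-n)/2$ at the origin, charges $-1/2$ at the zeros of $h$, and charges $+1/2$ at its poles.

### Nondegeneracy

We claim that
$$
h(0)=n\bar\beta(1-\bar\beta\alpha),\qquad h(\infty)=n(\bar\beta-\bar\alpha).
$$
With $y=u-bv$, definition (3) gives $h=nb(1-b\alpha)-zL[y^2]$, which proves the first formula. As $z\to\infty$,
$$
zL[y^2]\to\bigl\langle y\,(2y'-ny/\zeta)\bigr\rangle .
$$
Modulo polynomials of degree at most $n-2$, we have $2y'-ny/\zeta\equiv n\kappa\zeta^{n-1}+nb\kappa/\zeta$. By Step 1 the limit equals $n(\bar\alpha-b)+nb(1-b\alpha)$, which proves the second formula.

Since $|\alpha|<1$, both values are nonzero when $|\beta|=1$. So for every $\mu$ with infinite support and every paraorthogonal polynomial, equation (2) with the definitions (3) has meromorphic coefficients and holds both inside and outside the circle.

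## References

1. R. G. Bartle, *A Modern Theory of Integration*, Graduate Studies in Mathematics 32, American Mathematical Society, 2001.
2. C. F. Bracciali, K. S. Rampazzi and L. L. Silva Ribeiro, *Differential equations for a class of semiclassical orthogonal polynomials on the unit circle*, arXiv:2506.03432.
3. A. Branquinho, A. Foulquié-Moreno and K. Rampazzi, *Generalized semiclassical orthogonal polynomials on the unit circle: A Riemann–Hilbert perspective*, arXiv:2406.07290.
4. P. J. Forrester and N. S. Witte, *Bi-orthogonal polynomials on the unit circle, regular semi-classical weights and integrable systems*, Constr. Approx. 24 (2006); arXiv:math/0412394.
5. M. E. H. Ismail and N. S. Witte, *Discriminants and functional equations for polynomials orthogonal on the unit circle*, J. Approx. Theory 110 (2001); arXiv:math/0012259.
6. A. Lascoux and P. Pragacz, *Bezoutians, Euclidean algorithm, and orthogonal polynomials*, Ann. Comb. 9 (2005).
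7. A. Martínez-Finkelshtein, R. Orive and J. Sánchez-Lara, *Electrostatic partners and zeros of orthogonal and multiple orthogonal polynomials*, Constr. Approx. 58 (2023); arXiv:2203.01419.
8. B. Simanek, *An electrostatic interpretation of the zeros of paraorthogonal polynomials on the unit circle*, SIAM J. Math. Anal. 48 (2016); arXiv:1501.05672.
9. M. L. Wong, *First and second kind paraorthogonal polynomials and their zeros*, J. Approx. Theory 146 (2007); arXiv:math/0703242.
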